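# Constraints on isotropic Lorentz violation from the orbital motion of clock-comparison experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Redshift tests constrain the isotropic coefficients $\bar c_{TT}$ of the Standard-Model Extension (SME) through their coupling to the gravitational potential. We derive the relativistic shift of a clock to first order in the potential and second order in its velocity, and find that the velocity terms dominate in null tests. The Yb$^+$ E3/E2 comparison, previously interpreted as $\bar c^e_{TT}=(7.4\pm9.3)\times10^{-9}$, then gives $|\bar c^e_{TT}|<2\times10^{-10}$ at 95% confidence, and a comparison of Yb$^+$ Zeeman sublevels gives $4\times10^{-12}$. We also show that vacuum polarization makes nuclear levels sensitive to the electron coefficient. With one coefficient nonzero at a time, published $^{21}$Ne data yield $\bar c^e_{TT}=(5.5\pm5.3)\times10^{-18}$. This improves the redshift limit by nine orders of magnitude and the best terrestrial limit, from LEP, by two. Astrophysical limits on this coefficient remain stronger. The same data bound the proton and neutron coefficients at a few parts in $10^{20}$ and improve the limits on four anisotropic electron coefficients by about six orders of magnitude.

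## I. Introduction

General relativity and the standard model both assume local Lorentz symmetry, and a theory that unifies them may break it slightly [1]. The SME describes the low-energy consequences by a set of coefficients that can be compared between experiments [2,3]. Its matter-gravity sector was developed in Ref. [4]. The isotropic, spin-independent part contains two coefficients, $(\bar a^k_{\rm eff})_T$ and $\bar c^k_{TT}$, for each species $k=e,p,n$.

Atomic clocks have been used repeatedly to constrain these coefficients [5–7]. Qin *et al.* [8] sorted the experiments into traditional redshift tests and two kinds of null-redshift test. Taking one coefficient at a time, they reached $6\times10^{-7}$ for nucleons. From the Yb$^+$ data of Ref. [9] they obtained $\bar c^e_{TT}=(7.4\pm9.3)\times10^{-9}$. Tofful *et al.* [10] have since improved the remote-clock test, which remains less sensitive than the local one. Outside redshift experiments, the best terrestrial electron limit known to us is $|\bar c^e_{TT}|<3.8\times10^{-15}$, from synchrotron losses at LEP [11]. A Cs fountain bounds the proton coefficient at about $10^{-15}$ [12].

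Our analysis builds on four known ideas. An isotropic coefficient looks anisotropic in a moving laboratory, at second order in its velocity [6,12–15]. A difference between the limiting speed of electrons and the speed of light acts as a change of the fine-structure constant [16]. Electron coefficients enter the photon propagator through loops [17,18]. Finally, Flambaum and Romalis [19] showed that the $^{21}$Ne comagnetometer of Ref. [14] is very sensitive to an anisotropic Coulomb force.

In this work we first obtain the relativistic response of a clock to $\bar c^e_{TT}$, which corrects the one used in Refs. [7,8,10]. We then calculate the anisotropy that the electron coefficient induces in the vacuum-polarization energy of $^{21}$Ne. We also find a combination of sidereal amplitudes that determines $\bar c_{TT}$ without knowledge of the measurement dates. To our knowledge these last two steps are new, and together they give our strongest electron limit. All limits are derived from published results, and no raw data are refitted.

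Section II derives the frequency shifts. Section III applies them to the three redshift tests and to two orientation tests. Section IV concludes.

## II. Clock shifts in the framework of SME

We set $\hbar=c=1$, use signature $(-+++)$, and write $\alpha$ for the fine-structure constant. As in Refs. [4,8], light propagates in the metric $g_{\mu\nu}$, and species $k$ propagates in

$$G^k_{\mu\nu}=g_{\mu\nu}+2\bar c^k_{\mu\nu}.\tag{1}$$

In the Sun-centered frame, $g_{TT}=-(1-2U)$ and $g_{JK}=(1+2U)\delta_{JK}$, where $U>0$ is the Newtonian potential. The isotropic traceless background has $\bar c_{TJ}=0$ and $\bar c_{JK}=\bar c_{TT}\delta_{JK}/3$. We work to first order in $\bar c_{TT}$. The coefficient $(\bar a_{\rm eff})_T$ shifts all levels of an atom equally, so it drops out of transition frequencies.

A clock with velocity $\mathbf v$ carries the orthonormal frame

$$e_0^\mu=\left(1+U+\tfrac12v^2,\ v^J\right),\qquad e_i^\mu=\left(v_i,\ (1-U)\delta_i^J+\tfrac12v_iv^J\right).$$

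Projecting $\bar c_{\mu\nu}$ on this frame gives $c_{0i}=\frac43\bar c_{TT}v_i$ and $c_{ij}=s\,\delta_{ij}+t_{ij}$, with

$$c_{00}=\bar c_{TT}\left(1+2U+\tfrac43v^2\right),\qquad s=\tfrac13\bar c_{TT}\left(1-2U+\tfrac43v^2\right),\tag{2}$$

$$t_{ij}=\tfrac43\bar c_{TT}\left(v_iv_j-\tfrac13v^2\delta_{ij}\right).\tag{3}$$

Equation (3) is purely kinematic and does not depend on how the background couples to gravity.

The local dispersion relation is $(\eta_{\mu\nu}-2c_{\mu\nu})p^\mu p^\nu=-m^2$. The corresponding Dirac Hamiltonian is

$$h=w\,\gamma^0\boldsymbol\gamma\cdot\mathbf p+\gamma^0m_*w^2-t_{ij}\gamma^0\gamma^ip_j-2c_{0i}p_i,\tag{4}$$

where the limiting speed is $w=1-c_{00}-s$ and the inertial mass is $m_*=m(1+c_{00}+2s)$. From Eq. (2),

$$\ln w=-\bar c_{TT}\left(\tfrac43+\tfrac43U+\tfrac{16}9v^2\right),\qquad \ln\frac{m_*}{m}=\bar c_{TT}\left(\tfrac53+\tfrac23U+\tfrac{20}9v^2\right).\tag{5}$$

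As a check, a particle at rest has coordinate energy $(1-U)m_*w^2$, so its gravitational mass is $m(1+\bar c_{TT})$. Dividing by $m_*$ gives $1-\frac23\bar c_{TT}$, in agreement with Refs. [4,8]. The last term of Eq. (4) is odd under parity and causes no first-order shift.

The first two terms of Eq. (4) can be treated to all orders in $Z\alpha$. The Dirac–Coulomb Hamiltonian of an atom is

$$H=\sum_a\left(w\,\gamma^0\boldsymbol\gamma\cdot\mathbf p+\gamma^0m_*w^2\right)_a+\alpha\,\Phi(\mathbf r_1,\mathbf r_2,\dots),$$

where the Coulomb energy $\Phi$ is homogeneous of degree $-1$. The substitution $\mathbf r_a=\mathbf x_a/(m_*w)$ turns $H$ into $m_*w^2$ times the ordinary Hamiltonian with unit mass and coupling $\alpha/w$. Every transition frequency therefore has the form $f=m_*\alpha^2\mathcal F(\alpha/w)$. Its variation is $\delta\ln f=\delta\ln m_*-K\,\delta\ln w$, where $K=d\ln\mathcal F/d\ln\alpha$ is the tabulated sensitivity to $\alpha$ [20]. Up to a constant,

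$$\left(\frac{\delta f}{f}\right)_{\rm scalar}=\bar c^e_{TT}\left[\tfrac23(1+2K)\,U+\tfrac49(5+4K)\,v^2\right].\tag{6}$$

This omits only the Breit, radiative, recoil and nuclear-size corrections to the Dirac–Coulomb model.

References [7,8,10] use $\frac23R\,\bar c^e_{TT}U$ in place of Eq. (6). The factor $R$ is defined by the change of $\langle\sum_a\gamma^0\boldsymbol\gamma\cdot\mathbf p\rangle$ in the transition, which is $-2R$ times the transition energy. Differentiating with respect to $w$ at fixed $m_*w^2$ and using the Hellmann–Feynman theorem, we find

$$R=1+K/2.\tag{7}$$

For Yb$^+$, $K_{\rm E2}=1.00$ and $K_{\rm E3}=-5.95$ [20]. These give $|\Delta R|=3.48$, within 3% of the many-body value 3.38 [7,8].

The earlier formula corresponds to the perturbation $-\frac13\bar c^e_{TT}U\gamma^0\boldsymbol\gamma\cdot\mathbf p$. Equation (4) gives instead $-\bar c^e_{TT}U(2m\gamma^0+\frac43\gamma^0\boldsymbol\gamma\cdot\mathbf p)$. The two shift transitions equally only in the nonrelativistic limit, and in general $R$ must be replaced by $1+2K=4R-3$.

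The term $t_{ij}$ in Eq. (4) shifts levels with $J\ge1$. For the $^2F_{7/2}$ level of Yb$^+$ with quantization axis $\mathbf b$, the published shift is [21,22]

$$\delta f=(5.1\times10^{15}\ {\rm Hz})\left[m_J^2-\tfrac13J(J+1)\right](-3t_{ij}b_ib_j).$$

The E3 clock transition has $f=6.42\times10^{14}$ Hz, and its upper state has $m_J^2=1/4$. Hence

$$\left(\frac{\delta f}{f}\right)_{\rm tensor}=\tfrac43S\,\bar c^e_{TT}\left[v^2-3(\mathbf v\cdot\mathbf b)^2\right],\qquad S=-39.7.\tag{8}$$

## III. Constraints from clock-comparison experiments

We follow the maximum-reach convention of Ref. [8], in which one Sun-frame coefficient is nonzero at a time. The orbital velocity $\mathbf V$ of the Earth has $V^2=9.87\times10^{-9}$, with an annual variation of $\pm3.4\%$. We write $\eta=23.44^\circ$ for the obliquity, and $\Omega$ and $\omega$ for the orbital and sidereal angular frequencies. A result $x\pm\sigma$ is converted to the 95% limit $|x|+1.96\sigma$.

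### A. Traditional redshift test

For a clock at rest, the redshift is $(1+\xi)\Delta U$. Equation (6) gives, for an optical transition,

$$\xi=-\tfrac23(1+2K)\,\bar c^e_{TT}.\tag{9}$$

This replaces the hyperfine scaling applied to optical clocks in Ref. [8]. Nucleon coefficients enter an optical frequency only through the small nuclear corrections. The change in the electron sensitivity is of order unity for Sr, so existing tests of this type remain much weaker than those below.

### B. Null-redshift test I

Here two different clocks share one location. On a Kepler orbit $v^2/2-U$ is constant, so $\Delta v^2=2\Delta U$. Equation (6) then gives

$$\Delta\ln\frac{f_A}{f_B}=\left(\tfrac43+\tfrac{32}9\right)\Delta K\,\bar c^e_{TT}\Delta U=\tfrac{44}9\,\Delta K\,\bar c^e_{TT}\Delta U.\tag{10}$$

The response assumed in Ref. [8] is $\frac23\Delta R=\frac13\Delta K$, which is smaller by a factor $44/3$. For orientation-averaged frequencies, the result $d\ln\alpha/dU=(-2.4\pm3.0)\times10^{-9}$ of Ref. [9] would mean $\bar c^e_{TT}=(-4.9\pm6.1)\times10^{-10}$.

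In that experiment, however, only the E2 transition is averaged over three orthogonal axes. The E3 transition is probed along one [9,10,23], so the tensor shift (8) survives. It contributes to the annual harmonic through the orbital eccentricity, and it produces much larger signals at other frequencies. We take our limit from those signals.

Let $\mathbf b$ be fixed in the laboratory at an angle $\chi$ to the axis of the Earth. For a circular orbit, $\mathbf V=V(\sin\phi,-\cos\eta\cos\phi,-\sin\eta\cos\phi)$ with $\phi=\Omega T$. With $\theta$ the sidereal phase of $\mathbf b$,

$$-\frac{\mathbf V\cdot\mathbf b}{V}=\sin\chi\left[\cos^2\tfrac\eta2\,\sin(\theta-\phi)-\sin^2\tfrac\eta2\,\sin(\theta+\phi)\right]+\cos\chi\sin\eta\cos\phi.$$

Squaring this in Eq. (8) gives semidiurnal and semiannual lines with amplitudes

$$A_{2\omega-2\Omega}=A_0\cos^4\tfrac\eta2\,\sin^2\chi,\qquad A_{2\Omega}=A_0\sin^2\eta\,\left|1-\tfrac32\sin^2\chi\right|,\tag{11}$$

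where $A_0=2V^2|S\,\bar c^e_{TT}|=7.8\times10^{-7}|\bar c^e_{TT}|$. The two lines cannot vanish together. The larger of them is smallest at $\sin^2\chi=0.137$, where it equals $0.126A_0=9.9\times10^{-8}|\bar c^e_{TT}|$.

Reference [9] limits sinusoidal modulations of the E3/E2 ratio to $2\times10^{-17}$ at 95% confidence, over a band that contains both lines. For any fixed field direction it follows that

$$|\bar c^e_{TT}|<2\times10^{-10}.\tag{12}$$

This is more than a hundred times stronger than the limit drawn from the same experiment in Ref. [8].

### C. Null-redshift test II

Here two identical clocks on the Earth are separated by $\Delta\mathbf r$. If $\mathbf X$ is the heliocentric position of the Earth, the time-dependent differences between the clocks are

$$\Delta U=-\Omega^2\,\mathbf X\cdot\Delta\mathbf r,\qquad \Delta v^2=2\,\Delta\mathbf r\cdot(\mathbf V\times\boldsymbol\omega).$$

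At an equinox $\mathbf V\times\boldsymbol\omega=\Omega\omega\cos\eta\,\mathbf X$, so

$$\Delta v^2=-\frac{2\omega}{\Omega}\cos\eta\;\Delta U=-672\,\Delta U.\tag{13}$$

The velocity term of Eq. (6) thus has the same time dependence as the potential term and is far larger. For E3 clocks it equals $5.6\times10^3\,\bar c^e_{TT}\Delta U$.

The campaign of Ref. [10] took place near an equinox and fitted the coefficient of $\Delta U$ with uncertainty $2.0\times10^{-5}$. The scalar shift alone therefore gives a sensitivity of $4\times10^{-9}$ to $\bar c^e_{TT}$, compared with the reported $1.5\times10^{-5}$. We do not quote this as a limit, because the tensor shifts of the two ions also contribute and depend on their field directions.

### D. Orientation test I: electron shell

The tensor shift is measured most accurately by comparing Zeeman sublevels as the Earth turns. The second sidereal harmonic determines the complex amplitude

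$$\mathcal A=t_{XX}-t_{YY}+2i\,t_{XY}=\tfrac43\bar c_{TT}(V_X+iV_Y)^2.\tag{14}$$

Because $\mathbf V$ changes slowly, a sidereal fit returns an average of the daily values of $\mathcal A$ with nonnegative weights. This assumes that gaps in the data are not correlated with the time of day.

Dreissen *et al.* [22] measured $^{172}$Yb$^+$ for 38 days. In that time the equatorial projection of $\mathbf V$ turns by less than $42^\circ$. Every daily value of $\mathcal A$ therefore lies within $42^\circ$ of one fixed direction in the complex plane. Also $|V_X+iV_Y|^2\ge0.966\,V^2\cos^2\eta$. Whatever the dates and weights, the component of the average along that direction is at least

$$\tfrac43\,(0.966\,V^2)\cos^2\eta\,\cos42^\circ\,|\bar c^e_{TT}|=7.9\times10^{-9}|\bar c^e_{TT}|.$$

The measured values are $t_{XX}-t_{YY}=(-5.2\pm7.8)\times10^{-21}$ and $2t_{XY}=(8.8\pm7.8)\times10^{-21}$. Any component of the measured $\mathcal A$ is thus at most $10.2\times10^{-21}$. Its standard deviation is at most $11.0\times10^{-21}$ for any correlation between the two values. At 95% confidence,

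$$|\bar c^e_{TT}|<4\times10^{-12}.\tag{15}$$

This limit needs no nuclear model, since the nucleus has zero spin.

### E. Orientation test II: nucleus

Nuclear Zeeman levels can be compared with far better energy resolution. They are usually regarded as insensitive to electron coefficients. But about 1% of the electric force between two protons in a nucleus is due to virtual electron-positron pairs, and these pairs propagate in the metric $G^e$.

For constant $c_{\mu\nu}$, the electron action is the ordinary Dirac action in the constant metric $G=G^e$. A linear change of coordinates brings $G$ to Minkowski form, where the one-loop result is standard [24]. Transforming back, the electron loop adds to the photon Lagrangian the term

$$-\tfrac14\sqrt{-G}\,G^{\mu\rho}G^{\nu\sigma}F_{\mu\nu}\left[L-\Pi(G^{\alpha\beta}q_\alpha q_\beta)\right]F_{\rho\sigma},\tag{16}$$

where $L$ is a divergent constant and

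$$\Pi(y)=\frac{2\alpha}{\pi}\int_0^1dx\,x(1-x)\ln\left[1+\frac{x(1-x)y}{m_e^2}\right]\simeq\frac{\alpha}{3\pi}\left(\ln\frac{y}{m_e^2}-\frac53\right)\quad(y\gg m_e^2).$$

The $L$ term is local and combines with the bare photon action. By definition, real photons propagate in $g_{\mu\nu}$ and couple with the measured charge, so this sum is $-\frac14F_{\mu\nu}F^{\mu\nu}$. The coefficient $\bar c^e_{\mu\nu}$ then describes physical electrons relative to physical light, and it is the same quantity as in Refs. [8,11,22]. The $\Pi$ term is finite and nonlocal, and no counterterm can remove it.

Only $t_{ij}$ produces a quadrupole shift, and it leaves $\sqrt{-G}$ unchanged at first order. For a static potential the inverse propagator is $q^2-y\,\Pi(y)$, with $y=q^2-2t^e_{ij}q_iq_j$. The interaction between two unit charges therefore gains the anisotropic part

$$\delta\mathcal V(\mathbf q)=-\frac{4\pi\alpha}{q^2}\;2\epsilon(q)\,t^e_{ij}\hat q_i\hat q_j,\qquad \epsilon(q)=\left.\frac{d(y\Pi)}{dy}\right|_{y=q^2}\simeq\frac{\alpha}{3\pi}\left(\ln\frac{q^2}{m_e^2}-\frac23\right).\tag{17}$$

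This has the form of the photon-sector anisotropy studied in Ref. [19], with the momentum-dependent coefficient $2\epsilon(q)t^e_{ij}$.

We evaluate its expectation value in the mean-field approximation, to first order in the nuclear deformation. Write the charge form factor as

$$F(\mathbf q)=F_0(q)-\frac{Q_{ij}q_iq_j}{6Z}F_2(q),\qquad F_0(0)=F_2(0)=1,$$

where $Q_{ij}=\langle\sum(3r_ir_j-r^2\delta_{ij})\rangle$ is the quadrupole tensor. The energy shift is

$$\delta E=\tfrac12Z(Z-1)\int\frac{d^3q}{(2\pi)^3}\,\delta\mathcal V\,|F|^2.$$

The angular average of $(t_{ij}\hat q_i\hat q_j)(Q_{lm}\hat q_l\hat q_m)$ is $\frac2{15}t_{ij}Q_{ij}$. For spin $I=3/2$ we have $Q_{ij}=Q\,\mathcal I_{ij}$, where $\mathcal I_{ij}=\frac12\{I_i,I_j\}-\frac13\mathbf I^2\delta_{ij}$ and $Q$ is the spectroscopic moment. The perturbation is therefore $W^et^e_{ij}\mathcal I_{ij}$, with

$$W^e=\frac{4\alpha(Z-1)Q}{45\pi}\int_0^\infty dq\,q^2F_0F_2\,\epsilon(q)=2\,\epsilon(q_*)\,M.\tag{18}$$

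Here $M=\frac{2\alpha(Z-1)Q}{45\pi}\int q^2F_0F_2\,dq$, and $\ln q_*$ is the mean of $\ln q$ with weight $q^2F_0F_2$.

For $^{21}$Ne, $Z=10$, $Q=10.3\ {\rm fm}^2$ [19], and the rms charge radius is $r=2.97$ fm [25]. Table I evaluates Eq. (18) for two very different density profiles with this radius.

**Table I.** Electron matrix element of $^{21}$Ne. Here $R_0=\sqrt{5/3}\,r$, $x=qR_0$, $\gamma_E$ is Euler's constant and $\psi$ is the digamma function. The sharp-surface entries follow from the Weber–Schafheitlin integral.

| | Sharp surface | Gaussian |
|---|---|---|
| $F_0$ | $3j_1(x)/x$ | $e^{-q^2r^2/6}$ |
| $F_2$ | $15j_2(x)/x^2$ | $e^{-q^2r^2/6}$ |
| $\int q^2F_0F_2\,dq$ | $3\pi/(2R_0^3)$ | $(\sqrt\pi/4)(3/r^2)^{3/2}$ |
| $q_*$ | $e^{61/30-\gamma_E}/(2R_0)=110$ MeV | $\sqrt3\,e^{\psi(3/2)/2}/r=117$ MeV |
| $M$ | 0.158 MeV | 0.166 MeV |
| $\epsilon(q_*)$ | $7.81\times10^{-3}$ | $7.90\times10^{-3}$ |
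| $W^e$ | 2.47 keV | 2.62 keV |

We adopt the smaller value, $W^e=2.47$ keV. For the sharp surface $M=(Z-1)\alpha Q/(15R_0^3)$. The factor $1/15$ agrees with the value 0.06 found by numerical integration in Ref. [19], where finite deformation changes it by about 10%. We allow a scale uncertainty of 30% for deformation, exchange, magnetic terms and the error on $Q$. This allowance is an estimate. The closed electron shell of neon couples to the nuclear spin only through hyperfine energies of order $10^{-6}$ eV, which are negligible next to $W^e$.

Nucleons contribute through $-t_{ij}p_ip_j/m$, so $W^{p,n}=-\langle\sum(3p_z^2-p^2)\rangle/3m$ in the stretched state. The matrix elements of Ref. [26], as quoted in Ref. [19], give $W^p=-0.94$ MeV and $W^n=-1.4$ MeV. These depend much more on the nuclear model than $W^e$ does, because they are not tied to a measured moment.

Smiciklas *et al.* [14] expressed their measurement through effective coefficients $C_{JK}$, normalized with $\langle3p_z^2-p^2\rangle/m=-4$ MeV. In our notation,

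$$\sum_kW^kt^k_{JK}=\left(\tfrac43\ {\rm MeV}\right)C_{JK}.\tag{19}$$

With this normalization and the measured radius, our conversion of the data into a Coulomb anisotropy is about three times more conservative than that of Ref. [19]. The measured values, in units of $10^{-29}$, are

$$C_{XX}-C_{YY}=1.4\pm1.7,\quad 2C_{XY}=-1.2\pm1.4,\quad 2C_{XZ}=-2.8\pm3.4,\quad 2C_{YZ}=4.8\pm4.4.\tag{20}$$

These are averages of daily fits spread over three months. In that time the phase in Eq. (14) turns by about $180^\circ$, so the argument of Sec. III D fails. We use instead the fact that $\mathbf V$ lies in the ecliptic, so that $\mathbf V=(V_1,V_2\cos\eta,V_2\sin\eta)$. On every date,

$$V_X^2-V_Y^2+2\lambda V_YV_Z=V_1^2+V_2^2,\qquad \lambda=\frac{1+\cos^2\eta}{\sin2\eta}=2.523.$$

Averaging with any set of daily weights and using Eq. (3) gives

$$\langle t_{XX}-t_{YY}\rangle+\lambda\,\langle2t_{YZ}\rangle=\tfrac43\langle V^2\rangle\,\bar c_{TT}=1.32\times10^{-8}\,\bar c_{TT}.\tag{21}$$

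Three effects change the calibration of Eq. (21):

1. The orbital eccentricity changes it by at most 3.4%.
2. The rotational speed of the laboratory, $v_L=0.012V$, adds a first sidereal harmonic. In the east-west channel, which dominates $C_{YZ}$, this mimics a change in $V_YV_Z$ of at most $Vv_L\tan\chi$, where $\chi=49.6^\circ$ is the colatitude. The effect is at most 7%.
3. We take both harmonics to carry the same daily weights, since they come from the same daily fits. If the two sets of weights differ by a total variation distance $\delta$, the relative change is at most $(1+\cos^2\eta)\,\delta$.

The combination of Eq. (20) required by Eq. (21) is $(13.5\pm12.8)\times10^{-29}$. We have added the errors linearly to allow for any correlation. Equation (19) then gives

$$W^e\bar c^e_{TT}+W^p\bar c^p_{TT}+W^n\bar c^n_{TT}=(1.37\pm1.30)\times10^{-20}\ {\rm MeV}.\tag{22}$$

Taking one coefficient at a time, we obtain our main result:

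$$\boxed{\bar c^e_{TT}=(5.5\pm5.3)\times10^{-18}}\tag{23}$$

together with $\bar c^p_{TT}=(-1.5\pm1.4)\times10^{-20}$ and $\bar c^n_{TT}=(-1.0\pm0.9)\times10^{-20}$.

The quoted errors are experimental. The calibration and nuclear uncertainties rescale each central value and its error together. Even if the total response were overestimated by a factor of two, the electron limit would remain a hundred times stronger than that from LEP. Table II collects the results.

**Table II.** Limits on $|\bar c^k_{TT}|$, one coefficient at a time. Our entries and those converted from Ref. [8] are at 95% confidence.

| Species | Ref. [8] | Other terrestrial | This work | Data used |
|---|---|---|---|---|
| $e$ | $2.6\times10^{-8}$ | $3.8\times10^{-15}$ [11] | $2\times10^{-10}$ | Yb$^+$ E3/E2 [9] |
| $e$ | | | $4\times10^{-12}$ | Yb$^+$ sublevels [22] |
| $e$ | | | $1.6\times10^{-17}$ | $^{21}$Ne [14] |
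| $p$ | $1.8\times10^{-6}$ | $\sim10^{-15}$ [12] | $4\times10^{-20}$ | $^{21}$Ne [14] |
| $n$ | $1.8\times10^{-6}$ | | $3\times10^{-20}$ | $^{21}$Ne [14] |

Equation (22) is a single constraint, so it does not exclude a cancellation between species. The Yb$^+$ limits depend on nucleon coefficients only through small nuclear corrections. Astrophysical threshold arguments [27] are still stronger for two of the isotropic coefficients. PeV photons [28] bound $\bar c^e_{TT}$ near $10^{-19}$, and cosmic rays bound $\bar c^p_{TT}$ near $10^{-23}$ [29].

Equation (18) applies equally to a background that is anisotropic in the Sun-centered frame, and there the factor $V^2$ is absent. Equations (19) and (20) give $\bar c^e_{JK}=540\,C_{JK}$ for the traceless components. Table III compares these values with the best previous limits known to us.

**Table III.** Anisotropic electron coefficients, with all other sectors set to zero.

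| Coefficient | Yb$^+$ [22] | This work |
|---|---|---|
| $\bar c^e_{XX}-\bar c^e_{YY}$ | $(-5.2\pm7.8)\times10^{-21}$ | $(8\pm9)\times10^{-27}$ |
| $\bar c^e_{XY}$ | $(4.4\pm3.9)\times10^{-21}$ | $(-3\pm4)\times10^{-27}$ |
| $\bar c^e_{XZ}$ | $(-5.0\pm9.3)\times10^{-21}$ | $(-8\pm9)\times10^{-27}$ |
| $\bar c^e_{YZ}$ | $(6.3\pm8.9)\times10^{-21}$ | $(13\pm12)\times10^{-27}$ |

## IV. Conclusion

A clock that samples the solar potential also moves through the Sun-centered frame, and this motion gives the larger response to $\bar c_{TT}$. Equations (6) and (8) include both effects and replace the formulas previously used for optical null-redshift tests. They improve the electron limit from the Yb$^+$ E3/E2 comparison by two orders of magnitude. The Yb$^+$ sublevel data improve it by nearly four.

Through vacuum polarization, the quadrupole splitting of $^{21}$Ne depends on the electron coefficient with a matrix element of about 2.5 keV. In a maximum-reach analysis this gives $|\bar c^e_{TT}|<1.6\times10^{-17}$, which is to our knowledge the strongest terrestrial limit. It also gives limits near $10^{-26}$ on four anisotropic electron coefficients. The limits on $(\bar a_{\rm eff})_T$ are not improved.

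A fit of the time-stamped $^{21}$Ne data to Eq. (3) would make full use of the more precise second harmonics and remove the assumption about daily weights. Measurements on nuclei with different ratios $W^e:W^p:W^n$ would separate the three species.
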